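\documentclass[aps,prx,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SW}{\mathrm{SWAP}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Memory--Sample Tradeoff for Quantum Error Suppression by Purification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Purification suppresses errors by consuming noisy copies of an unknown state, and its cost depends on how many copies can be stored. We determine this dependence up to a logarithm. We give a protocol in which SWAP-test outcomes are added coherently into counters, so that one stream of copies tests $k$ stored $M$-qubit registers at once. Suppose that the largest eigenvalue of the noisy state is at least $\lambda$ and that the others are at most $\lambda/2$. For $k\le1/\lambda$, the protocol physically prepares the dominant eigenvector with infidelity $\epsilon$ from $O\big(\log(2k)/(k\lambda^3)+1/(\epsilon\lambda^2)\big)$ copies on average. We then prove that, for global depolarizing noise in dimension at least $\lambda^{-8}$, every protocol with $kM$ qubits of quantum memory needs $\Omega\big(1/(k\lambda^3)+1/(\epsilon\lambda^2)\big)$ copies. This holds for arbitrary adaptive operations and unlimited classical memory. The first term also limits methods that only estimate observables, such as virtual distillation. Sample-optimal purification therefore requires $\Omega(\epsilon/\lambda)$ registers, which rules out constant or logarithmic memory at high noise.
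\end{abstract}

\maketitle

\section{Introduction}

A noisy quantum device can often prepare many imperfect copies of a state long before it can protect one copy with a code. If the intended state $\ket\psi$ is the dominant eigenvector of the noisy state $\rho$, joint operations on these copies can recover it without knowledge of $\ket\psi$~\cite{Cirac}. Two resources are then consumed: the copies themselves, and the quantum memory that holds them. Both matter most for large registers, where the fidelity $\lambda$ of a single copy is small.

One family of methods recovers only observables. Virtual distillation, due to Huggins and co-workers and to Koczor, estimates expectation values in the state $\rho^N/\Tr\rho^N$~\cite{Huggins,Koczor}. Raghoonanan and Byrnes recently introduced purification quantum error suppression (PQES), which reaches the same quantities through a tree of SWAP tests without postselection~\cite{PQES}. By recycling registers, PQES stores only $\log_2N+1$ copies at a time. Its estimator is a signed average, however, and the number of shots grows as $(\Tr\rho^N)^{-2}$, or roughly $\lambda^{-2N}$.

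A second family outputs the purified state itself. Childs and co-workers analyzed recursive SWAP tests with logarithmic memory~\cite{Childs}. Grier and co-workers extended them to general noise, with a copy bound that is exponential in the inverse spectral gap $1/\Delta$~\cite{Grier}. Protocols based on Schur sampling reach infidelity $\epsilon$ with $O(1/(\epsilon\Delta^2))$ copies, which is optimal in the worst case~\cite{Li24,Li26,SSW}. They now have simple circuits~\cite{Brahmachari,BeneWatts}, but they hold the whole input in memory. The best small-memory protocol known to us is due to Dalzell and co-workers~\cite{Dalzell}. It uses density matrix exponentiation~\cite{LMR} and $O(1)$ registers, and it needs an additional $O(1/(\lambda\Delta^2))$ copies. That term dominates when $\lambda\ll\epsilon$, and the authors suggested that reusing copies might reduce it.

Is the additional term a defect of the known protocols, or is it the price of a small memory? Existing lower bounds do not decide this. Those for purification place no limit on memory~\cite{Grier,Li24,Li26}, while those for testing purity concern memories of at most one register~\cite{CCHL,Arunachalam,LiLiu}.

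In this paper, we show that it is the price of a small memory. When $\Delta$ is of order $\lambda$, the optimal expected number of copies $\bar n$ with $k\le1/\lambda$ registers obeys
\begin{equation}
\Omega\!\left(\frac{1}{k\lambda^3}+\frac{1}{\epsilon\lambda^2}\right)\le\bar n\le
O\!\left(\frac{\log 2k}{k\lambda^3}+\frac{1}{\epsilon\lambda^2}\right).
\label{eq:main}
\end{equation}
The lower bound is our main result, and it applies to every protocol. The upper bound recovers the scaling of Ref.~\cite{Dalzell} at $k=1$ and improves its additional term by a factor $k/\log 2k$. Table~\ref{tab} summarizes the comparison. The closest classical analogue is the needle problem, in which a hidden symbol occupies a fraction $\lambda$ of a random stream. There, $s$ bits of memory require $\Omega(1/(s\lambda^2))$ samples~\cite{Lovett,Braverman}. The quantum problem costs one more power of $1/\lambda$.

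\begin{table}[h]
\caption{Costs for a small largest eigenvalue $\lambda$ and a gap of order $\lambda$.}
\label{tab}
\begin{tabular}{llll}
\toprule
Method & Output & Registers & Copies $n$\\
\midrule
PQES, $N\ge2$~\cite{PQES} & observables & $\log_2N+1$ & $N\lambda^{-2N}$ at constant precision\\
Recursive SWAP tests~\cite{Childs,Grier} & state & $O(\log n)$ & $4^{O(1/\lambda)}/\epsilon$\\
Schur sampling~\cite{Li24,Li26,SSW} & state & $n$ & $O(1/(\epsilon\lambda^2))$\\
Dalzell \emph{et al.}~\cite{Dalzell} & state & $O(1)$ & $O(1/\lambda^3+1/(\epsilon\lambda^2))$\\
Theorem~\ref{thm:upper} & state & $k\le1/\lambda$ & $O(\log(2k)/(k\lambda^3)+1/(\epsilon\lambda^2))$\\
Theorem~\ref{thm:lower}, any protocol & state & $k$ & $\Omega(1/(k\lambda^3)+1/(\epsilon\lambda^2))$\\
Theorem~\ref{thm:detect}, any protocol & observables & $k\ll1/\lambda$ & $\Omega(1/(k\lambda^3))$\\
\bottomrule
\end{tabular}
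\end{table}

\section{SWAP-based purification}

This section fixes notation and defines the class of protocols.

\subsection{The SWAP test}

A register consists of $M$ qubits and has dimension $D=2^M$. We write $\psi=\proj\psi$. The SWAP test on registers $A$ and $B$ measures the projectors $\Pi_\pm=(I\pm\SW)/2$. Its effect on $A$ follows from
\begin{equation}
\Tr_B[\SW(\sigma\otimes\rho)]=\rho\sigma,\qquad
\Tr_B[(\sigma\otimes\rho)\SW]=\sigma\rho .
\label{eq:swap}
\end{equation}
PQES measures each test and multiplies the outcomes $\pm1$. Our protocol will add the outcomes and measure only their sum.

\subsection{Streaming protocols}

\begin{definition}[$k$-register protocol]
A $k$-register protocol, with $k\ge1$, receives copies of $\rho$ one at a time. Between copies it keeps a classical record of any length and a quantum memory $Q$ of at most $kM$ qubits. It applies to $Q$ and each new copy an arbitrary instrument with finitely many outcomes, chosen according to the record. It may stop at any time, depending on the record, and it then produces its output by an arbitrary channel.
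\end{definition}

The memory need not hold copies of $\rho$, and it may remain coherent throughout. Workspace and computation within a step are free. All operations are taken to be ideal.

\section{Purification with coherent SWAP counters}
\label{sec:protocol}

We first construct a filter for one stored register. We then show that many filters can share the same copies, and finally raise the fidelity to any desired level.

Let $\rho=\sum_a\lambda_a\proj a$ with $\lambda_1>\lambda_2\ge\cdots$ and $\ket1=\ket\psi$. The protocol is given numbers $0<\Delta\le\lambda$ such that
\begin{equation}
\lambda_1\ge\lambda,\qquad\lambda_2\le\lambda-\Delta .
\label{eq:promise}
\end{equation}
Every operation below commutes with a common unitary on all registers. Hence the state of a stored register, conditioned on any outcomes, is diagonal in the eigenbasis of $\rho$. We call the register \emph{good} if a measurement in this basis would return $\ket1$. This measurement is made only in the analysis.

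\subsection{Single-register filter}

Attach to the stored register a counter with basis $\ket x$ and shift $T\ket x=\ket{x+1}$. Each passing copy interacts with the stored register through
\begin{equation}
G=T\otimes\Pi_++T^{-1}\otimes\Pi_-
\label{eq:G}
\end{equation}
and is then discarded. To implement $G$, one computes the SWAP-test outcome into an ancilla, adds it to the counter, and uncomputes it. This is a pointer form of density matrix exponentiation~\cite{LMR}.

A \emph{filter of strength $L$} uses $m=\lceil L/\Delta^2\rceil$ copies. Its counter starts in
\begin{equation}
\ket\phi\propto\sum_{|x|<w}(w-|x|)\ket x,\qquad w=\lceil m\Delta/4\rceil .
\end{equation}
After the last copy the counter is measured, and the filter accepts if $x\ge x_0:=m(\lambda-\Delta/2)$. The counter never leaves the range $|x|<m+w$, so it can be stored modulo $2(m+w)$.

\begin{lemma}
\label{lem:filter}
Let $\delta=64/L$. (i) A good register is accepted and remains good with probability at least $1-\delta$. (ii) A register in a state $\ket a$ with $a\ne1$ is accepted with probability at most $\lambda_1\delta+e^{-L/32}\le2\delta$.
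\end{lemma}

\begin{proof}
Write $G=\frac12(T+T^{-1})\otimes I+B\otimes\SW$ with $B=(T-T^{-1})/2$. By (\ref{eq:swap}), one step acts on a counter state $\xi$ and the stored register as
\begin{equation}
\xi\otimes\proj a\mapsto K_a\xi K_a^\dagger\otimes\proj a+B\xi B^\dagger\otimes\big(\rho-\lambda_a^2\proj a\big),
\qquad K_a=\tfrac{1+\lambda_a}{2}T+\tfrac{1-\lambda_a}{2}T^{-1}.
\end{equation}
Both terms are positive, and we call the second a jump. Since $B^\dagger B$ commutes with $G$, its expectation at every step is $\|B\phi\|^2\le\|(T-I)\phi\|^2\le3/w^2$. The probability that some jump occurs is therefore at most $3m/w^2\le48/L$. The probability that some jump lands on $\ket1$ is at most $48\lambda_1/L$.

For (i), the branch without jumps leaves the counter in $K_1^m\ket\phi=\sum_y\Pr[Y=y]\,T^y\ket\phi$. Here $Y$ is a sum of $m$ independent signs of mean $\lambda_1$. Only terms with $y<m\lambda_1-m\Delta/4$ have support below $x_0$. By Hoeffding's inequality, the rejected part has norm at most $e^{-L/32}$. Its probability is at most $e^{-L/16}\le16/L$, which proves (i).

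For (ii), it remains to treat histories that never visit $\ket1$. Let $\Lambda=\sum_xe^{\eta x}\proj x$ with $\eta>0$. Then $G^\dagger\Lambda G=\Lambda\otimes e^{\eta\,\SW}$. A step that starts from $\ket a$, $a\neq1$, thus multiplies the expectation of $\Lambda$ by
\begin{equation}
\cosh\eta+\lambda_a\sinh\eta\le e^{\eta(\lambda-\Delta)+\eta^2/2}.
\end{equation}
Removing the branches that enter $\ket1$ can only lower this expectation, which starts below $e^{\eta m\Delta/4}$. By Markov's inequality, these histories are accepted with probability at most $e^{-\eta m\Delta/4+m\eta^2/2}$. Taking $\eta=\Delta/4$ gives $e^{-L/32}$.
\end{proof}

\subsection{Multiple registers}

A stored copy is good with probability only $\lambda_1$, so many candidates must be tested. Load $k$ registers with copies of $\rho$ and give each its own counter. Let every passing copy visit registers $1,2,\dots,k$ in turn before it is discarded. One might expect the early filters to spoil the copies for the later ones. In fact they have no effect on the statistics of a later filter.

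\begin{lemma}
\label{lem:share}
For each $j$, the outcome of filter $j$ and the final state of register $j$ are jointly distributed as for an isolated filter with input $\rho$. The final state of register $j$ is $\rho$, and it is independent of the outcomes of all filters $i>j$.
\end{lemma}

\begin{proof}
Gates that involve different stored registers and different passing copies commute. We may therefore let register 1 meet all $m$ copies first, then register 2, and so on. On an eigenvector of $T$ with eigenvalue $e^{i\theta}$, the gate $G$ acts as $e^{i\theta\,\SW}$. The first filter is thus a controlled unitary, each branch of which is a linear combination of permutations of $m+1$ registers. Every such unitary commutes with $\rho^{\otimes(m+1)}$. Once the first counter is traced out, register 1 and the $m$ copies are exactly in the state $\rho^{\otimes(m+1)}$. The claim follows by induction.
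\end{proof}

\subsection{Purifying to high fidelity}

We now test one candidate with increasing accuracy and restart on failure, in the spirit of Ref.~\cite{Dalzell}. Let $J=\lceil\log_2\max\{1/\epsilon,32/(k\lambda)\}\rceil$. One trial has the following steps.
\begin{enumerate}
\item Run $k$ shared filters of strength $L_0=\max\{512,32\ln8k\}$. Keep the accepted register with the largest index, or restart if there is none.
\item For $j=1,\dots,J$, apply a filter of strength $2^{j+9}$ to this register. Restart if it is rejected.
\item Output the register.
\end{enumerate}

\begin{theorem}
\label{thm:upper}
Let $\rho$ satisfy (\ref{eq:promise}), and let $1\le k\le1/\lambda$ and $0<\epsilon<1$. The protocol outputs a state of fidelity at least $1-\epsilon$ with $\ket\psi$. It stores $k$ registers and $O(k\log[2/(\epsilon\Delta)])$ counter qubits, and its expected number of copies is
\begin{equation}
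O\!\left(\frac{\log2k}{k\lambda\Delta^2}+\frac1{\epsilon\Delta^2}\right).
\end{equation}
\end{theorem}

\begin{proof}
Let $g_j$ and $b_j$ be the probabilities that a trial survives filter $j$ with a good and a bad register, respectively. Here $j=0$ refers to step 1.

In step 1, Lemmas~\ref{lem:filter} and~\ref{lem:share} show that each filter accepts with probability $\alpha\le\frac98\lambda_1+\frac1{8k}$. Each register is accepted and good with probability at least $\frac78\lambda_1$. For $i>i'$, the probability that register $i'$ is good and filter $i$ accepts is exactly $\lambda_1\alpha$. Consider only the last $k'=\min\{k,\lceil1/(8\lambda_1)\rceil\}$ registers. Since $(k'-1)\alpha\le17/64$, a union bound gives
\begin{equation}
g_0\ge k'\lambda_1\left[\tfrac78-(k'-1)\alpha\right]\ge\tfrac12k'\lambda_1\ge\frac{k\lambda}{16}.
\end{equation}

With $\delta_j=2^{-j-3}$, Lemma~\ref{lem:filter} gives for $j\ge1$
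\begin{equation}
g_j\ge(1-\delta_j)g_{j-1},\qquad b_j\le\delta_jg_{j-1}+2\delta_jb_{j-1}.
\end{equation}
Put $q=g_J$. Since $\sum_{j\ge1}\delta_j=1/8$, we have $g_j\le\frac87q$ for all $j$. In particular $q\ge k\lambda/32\ge2^{-J}$. Induction from $b_0\le1$ then yields $b_j\le4\delta_jq+8^{-j}$. The infidelity is at most $b_J/q\le2^{-J-1}+4^{-J}\le\epsilon$.

As $k\le\Delta^{-2}$, the expected number of copies in one trial is of order
\begin{equation}
\Delta^{-2}\Big[\log2k+\sum_{j=1}^J2^j(g_{j-1}+b_{j-1})\Big]=O\big(\Delta^{-2}[\log2k+2^Jq]\big).
\end{equation}
A trial succeeds with probability at least $q$, and dividing by $q$ gives the stated cost. Each counter has a range polynomial in $2/(\epsilon\Delta)$.
\end{proof}

\section{Global depolarizing errors}
\label{sec:lower}

We now show that no protocol can do substantially better. The argument has two parts. A block of order $1/\lambda^2$ copies can leave only $O(k\lambda)$ of usable correlation with $\psi$ in the memory. Moreover, the contributions of successive blocks can at most add.

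\subsection{Error channel}

Global depolarization with error probability $1-\lambda$ produces
\begin{equation}
\rho_\psi=\lambda\psi+(1-\lambda)\frac ID .
\end{equation}
Throughout this section and the appendices, $\lambda$ is below a sufficiently small absolute constant and
\begin{equation}
D\ge\lambda^{-8},\qquad h:=\lfloor10^{-3}/\lambda\rfloor,\qquad m_*:=\lfloor h^2/60\rfloor .
\label{eq:regime}
\end{equation}
The target is Haar random unless stated otherwise, and $\bar\rho_m:=\E\rho_\psi^{\otimes m}$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

\subsection{Information carried by one block}

By Schur--Weyl duality, $\rho_\psi^{\otimes m}$ is a mixture over Young diagrams $\mu$ with $m$ boxes, and the law of $\mu$ does not depend on $\psi$. Given $\mu$, the permutation register is maximally mixed. The other register is in the state $q_\mu(\rho_\psi)/\Tr q_\mu(\rho_\psi)$, where $q_\mu$ is the irreducible representation of $GL(D)$ labeled by $\mu$. Let $d_\mu\le D^m$ be its dimension and $\ket{v_\mu}$ its unit highest-weight vector. For a unitary $V$, put $\ket V=q_\mu(V)\ket{v_\mu}$. These are the coherent states used in Keyl's tomography scheme~\cite{Keyl}. We call $\mu$ \emph{regular} if it has fewer than $h$ rows and fewer than $h$ columns.

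The next lemma says that the block can be prepared from a hidden basis $V$. In this basis the target is spread over at least $1/\lambda$ directions. The proof is in Appendix~\ref{app:basis}.

\begin{lemma}
\label{lem:basis}
Let $m\le m_*$.

(a) The diagram $\mu$ is regular except with probability $2e^{-h}$.

(b) For each regular $\mu$ there is a random vector $u$ in the unit ball of $\mathbb C^h$ such that
\begin{equation}
\E\,e^{\operatorname{Re}\langle a,u\rangle}\le e^{\lambda|a|^2/2}\quad\text{for all }a\in\mathbb C^h,
\label{eq:subg}
\end{equation}
and with the following property. Let $V$ be a Haar unitary and $\chi$ a uniform unit vector in $\mathbb C^{D-h}$, with $u,V,\chi$ independent. Set
\begin{equation}
\ket\psi=V\big(u\oplus\sqrt{1-|u|^2}\,\chi\big).
\label{eq:psiV}
\end{equation}
Then $\psi$ is Haar random, and $\E\big[\proj V\,\big|\,\psi\big]=q_\mu(\rho_\psi)/\Tr q_\mu(\rho_\psi)$.

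(c) On the subspace where the first $m$ copies have a regular diagram, $\bar\rho_{m+1}\le(1+\lambda)\,\bar\rho_m\otimes I/D$.
\end{lemma}

Later stages of a protocol see the target only through further copies. A test of this kind acts on any fixed memory state in almost the same way for most targets, as shown in Appendix~\ref{app:test}.

\begin{lemma}
\label{lem:test}
Let $0\le E\le I$ act on $Q$ and $n$ registers. Define operators on $Q$ by $A(\psi)=\bra{\psi}^{\otimes n}E\ket{\psi}^{\otimes n}$ and $W(\psi)=A(\psi)-\E A$. Then
\begin{equation}
\|W(\psi)\|\le1,\qquad
\|W(\psi)-W(\psi')\|\le\sqrt n\,\big\|\ket\psi-\ket{\psi'}\big\|,\qquad
\E\,W(\psi)^2\le\frac{n^2}DI .
\end{equation}
\end{lemma}

Together, these facts limit what any operation on a block can store.

\begin{lemma}
\label{lem:block}
Let $m\le m_*$ and $n\le\lambda^{-3}$. Let $\mathcal N$ be any channel from $m$ registers to a classical record and a quantum system $Q$ of at most $kM$ qubits. Then
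\begin{equation}
\frac12\Big\|\E\big[\mathcal N(\rho_\psi^{\otimes m})\otimes\psi^{\otimes n}\big]-\mathcal N(\bar\rho_m)\otimes\E\,\psi^{\otimes n}\Big\|_1\le Ck\lambda .
\label{eq:block}
\end{equation}
\end{lemma}

\begin{proof}
Let $x$ denote the record and $\mathcal N_x$ the corresponding operation. The optimal test consists of an effect $E_x$ for each $x$. With $W_x$ as in Lemma~\ref{lem:test}, the left side of (\ref{eq:block}) equals $\E\sum_x\Tr[\mathcal N_x(\rho_\psi^{\otimes m})W_x(\psi)]$. Irregular diagrams contribute at most $2e^{-h}=O(\lambda)$.

Fix a regular $\mu$ and use Lemma~\ref{lem:basis}(b). Given $V$, the input to $\mathcal N$ is independent of $\psi$. The contribution of $\mu$ is therefore at most $\E f_x(V)$, averaged over the joint law of $V$ and $x$, where
\begin{equation}
f_x(V):=\lambda_{\max}\big(\E[W_x(\psi)\,|\,V]\big).
\end{equation}

We first remove the correlation between $x$ and $V$. For a POVM $\{N_x\}$ on the representation space, we have
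\begin{equation}
\Pr[x|V]=\bra VN_x\ket V\le\Tr N_x=d_\mu\Pr[x].
\end{equation}
Hence, given $x$, the density of $V$ with respect to Haar measure is at most $D^m$. By (\ref{eq:psiV}) and Lemma~\ref{lem:test}, $f_x$ is $\sqrt n$-Lipschitz in the Hilbert--Schmidt norm. Let $\bar f_x$ be its Haar mean. Concentration on the unitary group~\cite{Meckes} gives $\int dV\,e^{\theta(f_x-\bar f_x)}\le e^{C\theta^2n/D}$. By Jensen's inequality,
\begin{equation}
\E[f_x(V)\,|\,x]-\bar f_x\le\inf_{\theta>0}\Big(\frac{m\ln D}\theta+\frac{C\theta n}D\Big)\le C\sqrt{\frac{nm\ln D}D}\le C\lambda .
\end{equation}
The last step uses $nm\le\lambda^{-5}$ and $(\ln D)/D\le3D^{-7/8}\le3\lambda^7$.

It remains to bound $\bar f_x$ for a fixed $x$, which we now omit. The idea is that one basis $V$ is consistent with $h$ independent targets. Let $U$ be the matrix whose columns $u_1,\dots,u_h$ are independent samples of $u$. Independently, let $\Gamma$ be the Gram matrix of $h$ independent Haar vectors in $\mathbb C^D$.

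For unit vectors $a,b$, (\ref{eq:subg}) gives $\Pr[\operatorname{Re}\langle a,Ub\rangle\ge1/4]\le e^{-1/(32\lambda)}$. The unit sphere of $\mathbb C^h$ has a $1/4$-net with at most $9^{2h}$ points, and $\|U\|$ is at most twice the maximum over pairs of net points. Thus
\begin{equation}
\Pr[\|U\|>1/2]\le9^{4h}e^{-1/(32\lambda)}\le e^{-1/(50\lambda)} .
\end{equation}
Also $\E\|\Gamma-I\|_2^2\le h^2/D$, so $\Gamma\ge I/4$ except with probability $2h^2/D$. Consequently $\Gamma\ge U^\dagger U$ except with probability $O(\lambda)$.

When this inequality holds, choose vectors $z_j\in\mathbb C^{D-h}$ with Gram matrix $\Gamma-U^\dagger U$. Otherwise choose any $z_j$ with $|z_j|^2=1-|u_j|^2$. For independent Haar unitaries $V$ on $\mathbb C^D$ and $V'$ on $\mathbb C^{D-h}$, put
\begin{equation}
\ket{\psi_j}=V(u_j\oplus V'z_j),\qquad j=1,\dots,h .
\end{equation}
Each pair $(V,\psi_j)$ has the law (\ref{eq:psiV}). By convexity of the largest eigenvalue,
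\begin{equation}
\bar f\le\frac1h\,\E\,\lambda_{\max}\Big(\sum_{j=1}^hW(\psi_j)\Big).
\label{eq:jensen}
\end{equation}
The family $(\psi_j)$ is unitarily invariant, so its law is determined by the law of its Gram matrix. That matrix equals $\Gamma$ except with probability $O(\lambda)$. At a cost of $O(\lambda)$ in (\ref{eq:jensen}), we may therefore take the $\psi_j$ to be independent and Haar random.

For independent, centered Hermitian matrices $W_j\le I$ on $Q$ and $\theta>0$, the matrix Bennett bound~\cite{Tropp} states that
\begin{equation}
\E\Tr e^{\theta\sum_jW_j}\le(\dim Q)\exp\Big[(e^\theta-\theta-1)\Big\|\sum_j\E W_j^2\Big\|\Big].
\end{equation}
Choose $e^\theta=D^{1/8}$. Then $e^\theta hn^2/D\le\lambda^{-7}D^{-7/8}\le1$. Lemma~\ref{lem:test} and Jensen's inequality give
\begin{equation}
\E\,\lambda_{\max}\Big(\sum_jW(\psi_j)\Big)\le\frac{k\ln D+1}{\frac18\ln D}\le9k .
\end{equation}
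Hence $\bar f\le9k/h+O(\lambda)\le Ck\lambda$.
\end{proof}

\subsection{Purification}

We now cut the stream into blocks and remove the correlations between them one at a time.

\begin{theorem}
\label{thm:lower}
Under (\ref{eq:regime}), a $k$-register protocol that uses at most $n$ copies of $\rho_\psi$ has Haar-averaged output fidelity
\begin{equation}
F\le Ck\lambda\,(1+n\lambda^2).
\label{eq:fid}
\end{equation}
If a $k$-register protocol attains fidelity $1-\epsilon\ge3/4$ for every $\psi$, using at most $\bar n$ copies in expectation, then
\begin{equation}
\bar n\ge c\left(\frac1{k\lambda^3}+\frac1{\epsilon\lambda^2}\right).
\label{eq:lower}
\end{equation}
\end{theorem}

\begin{proof}
We may assume $n\le\lambda^{-3}$, since (\ref{eq:fid}) is otherwise trivial. A protocol that stops early can be made to ignore the remaining copies. Divide the stream into $r=\lceil n/m_*\rceil\le C(1+n\lambda^2)$ blocks of length at most $m_*$.

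In experiment $\mathcal H_j$, each of the first $j$ blocks is generated from its own independent Haar-random target. The remaining blocks are generated from $\psi$. The experiment ends with any test on the output and one noiseless copy of $\psi$.

Compare $\mathcal H_{j-1}$ with $\mathcal H_j$. In both, the history before block $j$ is independent of the later targets. The map from block $j$ to the record and memory at its end is thus one fixed channel $\mathcal N$. Everything afterwards is a test on the output of $\mathcal N$ and at most $n$ copies of $\psi$, since $\rho_\psi$ can be made from $\psi$. The two experiments feed this test the two states in (\ref{eq:block}). Summing over $j$ gives
\begin{equation}
\big|\Pr[\mathcal H_0\text{ accepts}]-\Pr[\mathcal H_r\text{ accepts}]\big|\le Ck\lambda(1+n\lambda^2).
\label{eq:hybrid}
\end{equation}
Take the final test to be a SWAP test. It accepts with probability $(1+F)/2$ in $\mathcal H_0$. In $\mathcal H_r$ the output is independent of $\psi$, and it accepts with probability $(1+1/D)/2$. This proves (\ref{eq:fid}).

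For (\ref{eq:lower}), abort the protocol if it asks for more than $4\bar n$ copies. By Markov's inequality the fidelity remains at least $1/2$, so $1/2\le Ck\lambda(1+4\bar n\lambda^2)$. If $k\lambda\le1/(4C)$, this gives $\bar n\ge1/(16Ck\lambda^3)$. Appendix~\ref{app:accuracy} shows that $\bar n\ge1/(32\epsilon\lambda^2)$ for any memory size. This supplies the second term, and it also covers the first when $k\lambda>1/(4C)$.
\end{proof}

The state $\rho_\psi$ satisfies (\ref{eq:promise}) with $\Delta=\lambda/2$. For $\epsilon\ge1/D$, the counters in Theorem~\ref{thm:upper} occupy $O(kM)$ qubits. Theorems~\ref{thm:upper} and~\ref{thm:lower} therefore establish (\ref{eq:main}), with the two memory sizes agreeing up to a constant factor.

\subsection{Extracting observables}

PQES and virtual distillation never prepare $\ket\psi$, so Theorem~\ref{thm:lower} does not apply to them. They are nevertheless subject to the same memory cost, because even detecting the presence of a target is hard.

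\begin{theorem}
\label{thm:detect}
Under (\ref{eq:regime}), consider a $k$-register protocol with classical output that uses at most $n$ copies. Its output distribution on $\rho_\psi$, averaged over $\psi$, is within total variation distance $C\sqrt{k\lambda(1+n\lambda^2)}$ of its output distribution on $I/D$.
\end{theorem}

\begin{proof}
We may assume $k\lambda(1+n\lambda^2)\le1$. By (\ref{eq:hybrid}), it suffices to compare $\mathcal H_r$ with the maximally mixed stream. Let $\sigma_t$ and $\nu_t$ be the states of the record and memory after $t$ copies in these two cases. Let $\omega_t$ be the joint state of the record, the memory and the next copy in $\mathcal H_r$. Put $\zeta_t=\sigma_t\otimes I/D$. Data processing for the relative entropy $S$ gives
\begin{equation}
S(\sigma_{t+1}\|\nu_{t+1})\le S(\omega_t\|\nu_t\otimes I/D)=S(\sigma_t\|\nu_t)+S(\omega_t\|\zeta_t).
\label{eq:chain}
\end{equation}

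Suppose that $m<m_*$ copies of the current block have been read. For a channel $\mathcal N$ as in Lemma~\ref{lem:block},
\begin{equation}
\omega_t=(\mathcal N\otimes\mathrm{id})(\bar\rho_{m+1}),\qquad
\zeta_t=(\mathcal N\otimes\mathrm{id})(\bar\rho_m\otimes I/D).
\end{equation}
The next copy equals $\psi$ with weight $\lambda$ and $I/D$ otherwise. Hence $\omega_t\ge(1-\lambda)\zeta_t$, and Lemma~\ref{lem:block} with $n=1$ gives $\frac12\|\omega_t-\zeta_t\|_1\le Ck\lambda^2$. We also have $\omega_t\le(m+1)\zeta_t$. This follows by expanding $\rho_\psi^{\otimes m}$ and using $\E\psi^{\otimes(j+1)}\le\frac{j+1}{D+j}\,\E\psi^{\otimes j}\otimes I$.

Frenkel's formula~\cite{Frenkel,Hirche} reads
\begin{equation}
S(\omega\|\zeta)=\int_1^\infty\left[\frac{\Tr(\omega-\gamma\zeta)_+}\gamma+\frac{\Tr(\zeta-\gamma\omega)_+}{\gamma^2}\right]d\gamma .
\end{equation}
Both numerators are bounded by the trace distance. The second vanishes for $\gamma\ge1/(1-\lambda)$, and the first vanishes for $\gamma\ge m+1$. For $\gamma\ge1+\lambda$, the first is at most $2e^{-h}$, by Lemma~\ref{lem:basis}(a),(c) and its monotonicity under channels. Therefore
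\begin{equation}
S(\omega_t\|\zeta_t)\le Ck\lambda^3+2e^{-h}\ln(m+1)\le Ck\lambda^3 .
\end{equation}
Summing (\ref{eq:chain}) gives $S(\sigma_n\|\nu_n)\le Cnk\lambda^3$. Pinsker's inequality completes the proof.
\end{proof}

To apply this to observables, add one qubit and consider
\begin{equation}
\rho^+=\tfrac12\proj0\otimes\rho_\psi+\tfrac12\proj1\otimes I/D .
\end{equation}
Let $\rho^-$ be the same state with the added qubit flipped, and let $Z$ act on that qubit. The dominant eigenvector of $\rho^\pm$ has eigenvalue about $\lambda/2$ and $\langle Z\rangle=\pm1$. For every $N\ge2$,
\begin{equation}
\frac{\Tr[Z(\rho^\pm)^N]}{\Tr[(\rho^\pm)^N]}=\pm\frac{\Tr\rho_\psi^N-D^{1-N}}{\Tr\rho_\psi^N+D^{1-N}} .
\end{equation}
The modulus exceeds $4/5$, because $\lambda^ND^{N-1}\ge\lambda^2D>9$. Each of $\rho^\pm$ is obtained from $\rho_\psi$ by a channel that maps $I/D$ to the maximally mixed state. By Theorem~\ref{thm:detect}, finding the sign with probability $2/3$ requires $\Omega(1/(k\lambda^3))$ copies whenever $k\le c/\lambda$.

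Thus no estimator of the purified or power-state expectation value avoids the memory cost in the worst case. For the dominant eigenvector and constant precision, measuring the output of Theorem~\ref{thm:upper} attains this cost up to the factor $\log2k$.

\section{Local depolarizing errors}

Theorem~\ref{thm:upper} applies to any noise that leaves the target as the dominant eigenvector. As an example, take the product states of Ref.~\cite{PQES} under local depolarizing noise with error probability $p$. Their spectrum gives
\begin{equation}
\lambda_1=(1-2p/3)^M,\qquad\lambda_1-\lambda_2=\gamma\lambda_1,\qquad\gamma=\frac{3-4p}{3-2p}.
\end{equation}
The counter protocol therefore works throughout $p<3/4$, the range found for PQES. At fixed $p$ and $\epsilon$, it uses $O(\lambda_1^{-3}\log(2k)/k)$ copies for $k\le1/\lambda_1$.

By comparison, the power state has fidelity $[1+(1-\gamma)^N]^{-M}$. Reaching $1-\epsilon$ at fixed $p>0$ requires $N=\Omega(\log(M/\epsilon))$, and the shot count in Ref.~\cite{PQES} is then of order $\lambda_1^{-2N}$. The counter protocol replaces this growing exponent by at most three, and it outputs a physical state. We claim no lower bound for this family, since a protocol could exploit its product structure.

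\section{Summary and Conclusions}

We have determined, up to a factor $\log2k$, how the number of copies needed for purification depends on the number $k$ of stored registers. The two terms in (\ref{eq:main}) have separate origins. The term $1/(k\lambda^3)$ is the cost of finding a good copy: each block of order $1/\lambda^2$ samples can place one in memory only with probability $O(k\lambda)$. The term $1/(\epsilon\lambda^2)$ is the cost of confirming it without damaging it.

It follows that the protocol of Dalzell and co-workers is optimal, up to constants, among constant-memory protocols for strong global depolarizing noise. The sample complexity of Schur sampling requires $\Omega(\epsilon/\lambda)$ registers. With $k=\lceil\epsilon/\lambda\rceil$, the counter protocol comes within a factor $\log2k$ of that sample complexity, without storing all of the roughly $1/(\epsilon\lambda^2)$ copies.

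We have not determined whether the factor $\log2k$ is necessary. The lower bound assumes $D\ge\lambda^{-8}$ and uses states whose gap is comparable to $\lambda$, so the optimal dependence on a much smaller gap remains open. Finally, the protocol assumes ideal gates and known spectral bounds. Like PQES, it returns the dominant eigenvector even when noise has moved that vector away from the intended state.

\appendix

\section{Hidden-basis representation}
\label{app:basis}

Here we prove Lemma~\ref{lem:basis}.

\emph{Part (a).} The diagram $\mu$ is distributed as the Robinson--Schensted--Knuth shape of $m$ independent letters drawn from the spectrum of $\rho_\psi$~\cite{OW}. Its width is the length of the longest weakly increasing subsequence. Its height is the length of the longest strictly decreasing one.

A fixed set of $h$ positions is weakly increasing with probability $H_h$, the complete symmetric polynomial of degree $h$ in the eigenvalues. It is strictly decreasing with no greater probability. Since $h\lambda_a\le1/2$ for every eigenvalue,
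\begin{equation}
H_h\le h^{-h}\prod_a(1-h\lambda_a)^{-1}\le(e^2/h)^h .
\end{equation}
A union bound gives $2\binom mhH_h\le2(e^3m/h^2)^h\le2e^{-h}$.

\emph{Part (b).} Write $\rho_\psi=(1-\lambda)X/D$. Then
\begin{equation}
X^{-1}=I-\tau\psi,\qquad\tau=1-\frac1\kappa,\qquad\kappa=\det X=1+\frac{\lambda D}{1-\lambda}.
\end{equation}
Let $\Phi$ consist of the first $h$ columns of $V$, and put $u=\Phi^\dagger\ket\psi$. Define
\begin{equation}
\pi_i=1-\tau\sum_{j\le i}|u_j|^2,\qquad t_i=\ln(\pi_{i-1}/\pi_i)\ge0,\qquad\pi_0=1 .
\end{equation}
We claim that, for every diagram with at most $h$ rows,
\begin{equation}
\frac{q_\mu(X)}{d_\mu}=\kappa^{-h}\int dV\,\proj V\,\exp\sum_{i=1}^ht_i(D+\mu_i+h-2i+1).
\label{eq:Prep}
\end{equation}

The derivation is the standard triangular evaluation of a matrix gamma integral~\cite{Faraut}. The vector $q_\mu(Y)\ket{v_\mu}$ depends only on the first $h$ columns of $Y$. It therefore defines $\ket Y$ for any $D\times h$ matrix. It satisfies $\ket{gY}=q_\mu(g)\ket Y$, and $\ket{YR}=\prod_iR_{ii}^{\mu_i}\ket Y$ for upper triangular $R$.

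Let $Y$ have the Gaussian density proportional to $\kappa^{-h}e^{-\Tr Y^\dagger X^{-1}Y}$. Then $X^{-1/2}Y$ is standard Gaussian. By Schur's lemma, $\E\proj Y$ equals $q_\mu(X)$ times a constant independent of $X$. In the QR decomposition $Y=\Phi R$, Lebesgue measure is proportional to $\prod_iR_{ii}^{2(D-i)+1}\,dR\,d\Phi$.

Write $\Phi^\dagger X^{-1}\Phi=I-\tau uu^\dagger=P^\dagger P$, with $P$ upper triangular and with positive diagonal. The leading minors of this matrix are $\pi_i$, so $P_{ii}^2=e^{-t_i}$. The substitution $R'=PR$ has Jacobian $\prod_iP_{ii}^{2(h-i)+1}$. Integrating over $R'$ leaves the factor $\prod_iP_{ii}^{-2(D+\mu_i+h-2i+1)}$. This proves (\ref{eq:Prep}), with the constant fixed by the case $X=I$.

Now take independent Haar $\psi$ and $V$, and reweight their joint law by the exponential in (\ref{eq:Prep}). The weight depends only on $u$. Thus $\psi$ and $V$ remain Haar distributed, $u$ remains independent of $V$, and (\ref{eq:psiV}) holds. Equation~(\ref{eq:Prep}) gives the conditional state asserted in (b).

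Before reweighting, $u$ has density proportional to $(1-|u|^2)^{D-h-1}$. Its phases stay independent and uniform. The map from $t$ to $(|u_i|^2)_i$ has Jacobian $\tau^{-h}\prod_i\pi_i$, and $1-|u|^2=(\pi_h-1/\kappa)/\tau$. The reweighted density of $t\in[0,\infty)^h$ is therefore proportional to
\begin{equation}
\left(1-\frac{e^{t_1+\cdots+t_h}}\kappa\right)_+^{D-h-1}\exp\sum_it_i(\mu_i+h+1-i).
\end{equation}
For regular $\mu$, every partial derivative of its logarithm on its support is at most
\begin{equation}
2h-\frac{D-h-1}{\kappa-1}\le-\frac{0.9}\lambda .
\end{equation}
The density is thus that of independent exponential variables of mean $\lambda/0.9$, multiplied by a function that is nonincreasing in each coordinate. Harris's inequality~\cite{Harris} states that increasing and decreasing functions of independent variables are negatively correlated. Hence every increasing function of $t$ has expectation no larger than under these exponentials.

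We have $|u_i|^2=\pi_{i-1}(1-e^{-t_i})/\tau\le t_i/\tau$ and $\tau\ge0.9$. Averaging over the phases gives, with $I_0$ the modified Bessel function,
\begin{equation}
\E\,e^{\operatorname{Re}\langle a,u\rangle}
\le\E\prod_iI_0\big(|a_i|\sqrt{t_i/\tau}\big)
\le\exp\frac{\lambda|a|^2}{3.6\,\tau}\le e^{\lambda|a|^2/2}.
\end{equation}
Here we used $\E I_0(b\sqrt y)=e^{b^2\E y/4}$ for an exponential variable $y$.

\emph{Part (c).} On the component labeled $\mu$, the state $\bar\rho_m$ is the scalar $\Tr q_\mu(\rho_\psi)/d_\mu$. Adding one copy splits this component into components $\mu+e_i$, with one box added in a row $i\le h$. Take the trace of (\ref{eq:Prep}) for $\mu$ and for $\mu+e_i$. On the latter component, the ratio of $\bar\rho_{m+1}$ to $\bar\rho_m\otimes I/D$ is then $(1-\lambda)\E e^{t_i}$, with the expectation taken under the law for $\mu$. The comparison with exponentials bounds this by $(1-\lambda)/(1-\lambda/0.9)\le1+\lambda$. \qed

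\section{Tests with a limited number of copies}
\label{app:test}

Here we prove Lemma~\ref{lem:test}. The norm bound follows from $0\le A(\psi)\le I$. The Lipschitz bound follows from
\begin{equation}
\tfrac12\|\psi^{\otimes n}-\psi'^{\otimes n}\|_1=\sqrt{1-|\langle\psi|\psi'\rangle|^{2n}}\le\sqrt n\,\big\|\ket\psi-\ket{\psi'}\big\| .
\end{equation}

For the variance, we use an expansion familiar from the theory of optimal state estimation~\cite{Chiribella}. Let $\Pi_n$ project onto the symmetric subspace, whose dimension is $D_n=\binom{D+n-1}n$. For an operator $Y$ on this subspace, put $y(\psi)=\Tr(Y\psi^{\otimes n})$. Expand $\E\psi^{\otimes2n}=\Pi_{2n}/D_{2n}$ in permutations, and group them by the number $s$ of registers exchanged between the two halves. This gives
\begin{equation}
\E|y|^2=\sum_{s=0}^nc_s\|\Tr_{n-s}Y\|_2^2,\qquad c_s=\frac{\binom ns^2}{\binom{2n}nD_{2n}} .
\end{equation}
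The partial trace is a channel that maps $\Pi_n$ to $(D_n/D_s)\Pi_s$. The Kadison--Schwarz inequality therefore gives $\|\Tr_{n-s}Y\|_2^2\le(D_n/D_s)\|Y\|_2^2$. Taking $Y=\Pi_n$ in the expansion shows that $\sum_sc_sD_n^2/D_s=1$.

Centering $y$ replaces $Y$ by its traceless part. This removes the term $s=0$ and does not increase $\|Y\|_2$. Since $c_0D_n^2=\prod_{j=0}^{n-1}\frac{D+j}{D+n+j}\ge1-n^2/D$, we obtain
\begin{equation}
\operatorname{Var}y\le\frac{n^2}D\,\frac{\|Y\|_2^2}{D_n}.
\end{equation}
For a unit vector $\ket v$ and an orthonormal basis $\ket a$ of $Q$, apply this to $Y_a=\Pi_n\bra aE\ket v\Pi_n$. We have $\sum_a\|Y_a\|_2^2\le\Tr(\Pi_n\bra vE^2\ket v)\le D_n$. Summing over $a$ gives $\E\|W(\psi)v\|^2\le n^2/D$. \qed

\section{The cost of accuracy}
\label{app:accuracy}

The scaling $1/(\epsilon\lambda^2)$ for unlimited memory is known~\cite{Li24}. For completeness, we derive it for protocols with a random stopping time, following Marvian's use of the right-logarithmic-derivative Fisher information~\cite{Marvian}.

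Along a smooth family of positive operators with constant support, let $\mathcal J(\sigma)=\Tr(\dot\sigma\sigma^{-1}\dot\sigma)$. This quantity is convex, additive over direct sums, and nonincreasing under channels~\cite{Petz}. For normalized $\rho$, it obeys $\mathcal J(\sigma\otimes\rho)=\mathcal J(\sigma)+\Tr(\sigma)\mathcal J(\rho)$. Each step of a protocol therefore adds at most $\mathcal J(\rho)$ times the probability that a copy is requested. The total is at most $\bar n\mathcal J(\rho)$.

Rotate $\ket\psi$ at unit speed toward an orthogonal state. Then $\mathcal J(\rho_\psi)=\mathcal J_\lambda:=\lambda^2(1/\lambda_1+1/\lambda_2)$, where $\lambda_2=(1-\lambda)/D\le\lambda_1$. In particular,
\begin{equation}
\frac{\lambda^2D}{1-\lambda}\le\mathcal J_\lambda\le\frac{2\lambda^2D}{1-\lambda}.
\end{equation}

Conjugate the protocol by a Haar-random unitary, and flag whether it has stopped within $t$ steps. This event has a probability $p_t$ independent of $\psi$. Conditioned on it, the output is a depolarized target with some parameter $\lambda^{(t)}$. Hence $p_t\mathcal J_{\lambda^{(t)}}\le\bar n\mathcal J_\lambda$.

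As $t\to\infty$, we have $p_t\to1$ and $\lambda^{(t)}\to\lambda'$, where $1-\lambda'\le2\epsilon\le1/2$. Therefore $D/(8\epsilon)\le4\bar n\lambda^2D$, that is, $\bar n\ge1/(32\epsilon\lambda^2)$. \qed

\end{document}
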